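\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{question}{Question}[section]

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Nsc}{N_{\mathrm{sc}}}
\newcommand{\csc}{c_{\mathrm{sc}}}

\title{An elementary proof of the convergence of Siegel-Veech constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Dozier's theorem that Siegel-Veech constants converge along weakly convergent sequences of $SL_2(\mathbb{R})$-invariant probability measures on a stratum. It covers the cylinder, saddle connection and area constants, for abelian and quadratic differentials, and does not require ergodicity.

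The proof rests on one estimate: uniformly in the measure, surfaces with two short non-parallel saddle connections account for a negligible share of the expected number of short saddle connections. We derive this from a triangulation, a packing of intervals, and Fatou's lemma.
\end{abstract}

\section{Introduction}

\subsection{Setting}
\label{sec:setting}

\paragraph{Basic definitions.}
Let $\cH$ be a stratum of unit-area translation surfaces, or of half-translation surfaces defined by holomorphic quadratic differentials. The group $G=SL_2(\mathbb{R})$ acts on $\cH$ by affine deformation. For $X\in\cH$, let $\Sigma\neq\emptyset$ be the set of zeroes (marked points are allowed, and count as zeroes). A \emph{saddle connection} is a straight segment $\gamma$ that meets $\Sigma$ exactly at its endpoints. We write $|\gamma|$ for its length and $v_\gamma$ for its holonomy, viewed in $V=(\mathbb{R}^2\setminus\{0\})/\pm$. A \emph{cylinder} is a maximal family of parallel closed geodesics avoiding $\Sigma$, and its length is their common length. Two distinct saddle connections \emph{cross} if they share an interior point.

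We use two basic facts about flat surfaces (see e.g.\ \cite{kms, vorobets}).
\begin{itemize}
\item[(F1)] Any family of pairwise non-crossing saddle connections extends to a triangulation of $X$ by saddle connections, with vertex set $\Sigma$. By Euler's formula, such a triangulation has
$$E=3\bigl(|\Sigma|-\chi(X)\bigr)$$
edges and $2E/3$ triangles. In particular, at most $E$ saddle connections have any given direction.
\item[(F2)] A surface has finitely many saddle connections and cylinders of bounded length. Nearby surfaces are obtained by slightly deforming the triangles of a triangulation. Each saddle connection or cylinder persists on nearby surfaces, and its holonomy and area vary continuously.
\end{itemize}
By (F2), all the sets and counting functions below are Borel.

\paragraph{Siegel-Veech constants.}
Let $N(X,R)$ be any one of the following counts of objects of length at most $R$ on $X$: cylinders, cylinders weighted by area, or saddle connections. When we specifically mean the last, we write $\Nsc(X,R)$. A cylinder has saddle connections on both of its boundary components, and a saddle connection has only two sides, so $N\le \Nsc$ in all three cases.

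For a $G$-invariant probability measure $\mu$ on $\cH$, the \emph{Siegel-Veech constant} is
$$c(\mu)=\int_{\cH} N(X,1)\,d\mu,$$
written $\csc(\mu)$ in the case of saddle connections. The $\mu$-average of the holonomy counting measures is a $G$-invariant measure on $V$. We will see that it is finite on a punctured disc around the origin. Since $G$ acts transitively on $V$, it is then locally finite, and hence a multiple of Lebesgue measure. This gives Veech's formula \cite{veech}:
\begin{equation}
\label{eq:sv}
\int_{\cH} N(X,R)\,d\mu=c(\mu)R^2 \qquad\text{for all } R>0.
\end{equation}
For ergodic $\mu$, Eskin-Masur \cite{em} showed that $N(X,R)\sim c(\mu)R^2$ as $R\to\infty$ for $\mu$-a.e.\ $X$. So our definition agrees with the one by growth rates. Their theorem plays no other role here.

\subsection{Convergence of Siegel-Veech constants}

Our aim is a simple proof of the main theorem of \cite{dozier}.

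\begin{thm}[Dozier]
\label{thm:conv}
Let $\eta,\mu_1,\mu_2,\ldots$ be $G$-invariant probability measures on $\cH$. If $\mu_n\to\eta$ in the weak-* topology, then $c(\mu_n)\to c(\eta)$.
\end{thm}

\begin{rmk}
In \cite{dozier} the measures are assumed to be ergodic. We do not need this.
\end{rmk}

\begin{rmk}
\label{rmk:disc}
There are two obstacles to passing to the limit. The first is that $N(X,1)$ is unbounded. The second is that the counts of cylinders and of saddle connections are discontinuous in $X$, even with a continuous cutoff on the length. For example, take a two-cylinder surface in $\cH(2)$ and shrink the height of the narrower cylinder to zero, keeping a non-zero twist. The limit lies in $\cH(2)$ and has lost that cylinder.
\end{rmk}

\subsection{Estimate for the proof}

A single estimate removes both obstacles. Let $\cT_\epsilon\subset\cH$ be the set of surfaces having two non-parallel saddle connections, each of length less than $\epsilon$. By (F2), this set is open.

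\begin{prop}
\label{prop:main}
There are constants $B,C,\epsilon_0>0$, depending only on $E$, such that every $G$-invariant probability measure $\mu$ on $\cH$ satisfies $\csc(\mu)\le B$ and
$$\int_{\cT_\epsilon}\Nsc(X,\epsilon)\,d\mu\le C\epsilon^{2+1/E}\qquad\text{for all } 0<\epsilon\le\epsilon_0 .$$
\end{prop}

By \eqref{eq:sv}, we can compute $c(\mu)$ by counting only very short objects. The proposition lets us discard $\cT_\epsilon$ when we do so. On the remaining surfaces the short objects are all parallel, so there are at most $E$ of them, and they cannot degenerate as in Remark \ref{rmk:disc}.

To prove the proposition, we mark a short saddle connection and shear the surface along it. The marked saddle connection does not move, so at every time there is a short saddle connection that is \emph{isolated}, meaning that everything crossing it is much longer. For most times, all the isolated ones are parallel to the shear. Thus a typical short saddle connection has the same direction as every isolated one, and this confines it to a set of at most $E$.

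\subsection{Previous work}

Dozier's proof \cite{dozier} has three inputs. These are the Eskin-Masur bound for $\Nsc$ by a power of the shortest length \cite[Theorem 5.1]{em}, a recurrence estimate for large circles proved in \cite{dozier-equi} by a system of integral inequalities, and Nevo's ergodic theorem. Bonnafoux \cite{bonnafoux} adapted that proof to counts of pairs. For area constants, convergence had been obtained earlier by Matheus-M\"oller-Yoccoz \cite{mmy}, through Lyapunov exponents. We use none of these results.

The argument in \cite{dozier} applies weak-* convergence to a truncated counting function, and does not discuss the discontinuities in Remark \ref{rmk:disc}. A natural way to handle them would be the theorem of Eskin-Mirzakhani-Mohammadi \cite{emm} that, for ergodic measures, the support of $\mu_n$ eventually lies in that of $\eta$. Proposition \ref{prop:main} makes this unnecessary.

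Avila-Matheus-Yoccoz \cite{amy} proved that $\mu(\cT_\epsilon)=o(\epsilon^2)$ for each invariant measure on a stratum of translation surfaces. Dozier \cite{dozier-measure} improved this to $O(\epsilon^4)$ for each ergodic measure, using the multi-scale compactification. These estimates concern one measure at a time, whereas we need uniformity.

Our method is closest to the non-divergence argument of Minsky-Weiss \cite{mw}, which builds on Kerckhoff-Masur-Smillie \cite{kms}. Lemmas \ref{lem:exist} and \ref{lem:rare} are versions of their isolated saddle connection and sparse cover arguments, and we prove both in full. Using non-divergence to show that an invariant measure is finite goes back to Dani \cite{dani}. The measure on marked surfaces in Section \ref{sec:marked} is the Campbell measure of point process theory; see Fu-Sanchez \cite{fs} for related uses of Palm measures on strata. What we add is to shear along the saddle connection being counted and to compare its direction with the isolated ones.

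The paper \cite{dozier} also proves a uniform quadratic upper bound for individual surfaces. We do not reprove that separate result.

\subsection{Outline of the paper}
\begin{itemize}
\item Section \ref{sec:applications} records two immediate consequences of Proposition \ref{prop:main}.
\item Section \ref{sec:convergence} deduces Theorem \ref{thm:conv} from Proposition \ref{prop:main}.
\item Section \ref{sec:estimate} proves Proposition \ref{prop:main}.
\item Section \ref{sec:question} asks about the best exponent.
\end{itemize}

\section{Applications}
\label{sec:applications}

The proof of Proposition \ref{prop:main} gives an explicit value of $B$. Since $c(\mu)\le\csc(\mu)$, we recover the boundedness of Siegel-Veech constants in a stratum.

\begin{cor}
Every $G$-invariant probability measure on $\cH$ satisfies $c(\mu)\le 2E\,(12E^2)^{2E}$.
\end{cor}

This is somewhat weaker than the bound, exponential in the genus, reported in \cite[Section 5]{dozier}.

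Since $\Nsc(X,\epsilon)\ge 1$ on $\cT_\epsilon$, we also get the regularity theorem of \cite{amy}, with a rate that is independent of the measure.

\begin{cor}
\label{cor:regular}
Every $G$-invariant probability measure on $\cH$ satisfies $\mu(\cT_\epsilon)\le C\epsilon^{2+1/E}$ for all $0<\epsilon\le\epsilon_0$.
\end{cor}

\section{Proof of Theorem \ref{thm:conv} (Convergence of Siegel-Veech constants)}
\label{sec:convergence}

\begin{lem}
\label{lem:usc}
Let $r=\epsilon/2$. Define $F(X)=N(X,r)$ for $X\notin\cT_\epsilon$, and $F(X)=0$ for $X\in\cT_\epsilon$. Then $0\le F\le E$, and $F$ is upper semicontinuous.
\end{lem}

\begin{proof}
On a surface outside $\cT_\epsilon$, the saddle connections of length at most $r$ are parallel, so $F\le E$ by (F1). Such a surface has two further properties.
\begin{itemize}
\item A cylinder of length at most $r$ has height at least $r$. Otherwise, a saddle connection on its boundary and a shortest one running across it would be non-parallel, and both shorter than $\epsilon$.
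\item A saddle connection $\gamma$ of length at most $r$ is the middle line of an immersed open rectangle of height $2r$ that contains no zero. Otherwise, flow the interior of $\gamma$ perpendicularly until it first hits a zero, which happens on one side before time $r$. Joining this zero to an endpoint of $\gamma$ gives a saddle connection that is shorter than $\epsilon$ and not parallel to $\gamma$.
\end{itemize}

Now let $X_n\to X$. To show $\limsup F(X_n)\le F(X)$, we may assume that no $X_n$ lies in $\cT_\epsilon$. Then $X\notin\cT_\epsilon$, because $\cT_\epsilon$ is open. By (F2), it suffices to show that for large $n$, every object of length at most $r$ on $X_n$ is the continuation of an object of length at most $r$ on $X$.

Suppose there is an exception on $X_n$ for infinitely many $n$. The lengths of the exceptions are bounded below, since $X_n$ converges. By Arzel\`a-Ascoli, the open rectangles or cylinders above converge along a subsequence to a flat rectangle or cylinder immersed in $X$. The limit contains no zero, because each point of a rectangle or cylinder on $X_n$ is at least as far from $\Sigma$ as it is from the boundary. So the middle line of the limit is a saddle connection, or a closed geodesic in a cylinder, of length at most $r$. For large $n$ in the subsequence, the exception is the continuation of this object, a contradiction.
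\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
A lower semicontinuous function $\phi\ge0$ is an increasing limit of compactly supported continuous functions, so
\begin{equation}
\label{eq:port}
\liminf_{n\to\infty}\int\phi\,d\mu_n\ge\int\phi\,d\eta .
\end{equation}

First let $\phi$ be the count of objects of length strictly less than $1$. It is lower semicontinuous by (F2). By \eqref{eq:sv}, its integral against any invariant probability measure $\mu$ is $c(\mu)$. Hence $\liminf c(\mu_n)\ge c(\eta)$.

For the other direction, fix $\epsilon\le\epsilon_0$, and let $r$ and $F$ be as in Lemma \ref{lem:usc}. By \eqref{eq:sv} and Proposition \ref{prop:main},
$$c(\mu_n)\,r^2\le\int F\,d\mu_n+\int_{\cT_\epsilon}\Nsc(X,\epsilon)\,d\mu_n\le\int F\,d\mu_n+C\epsilon^{2+1/E}.$$
All the measures have mass one, so \eqref{eq:port} with $\phi=E-F$ gives
$$\limsup_{n\to\infty}\int F\,d\mu_n\le\int F\,d\eta\le c(\eta)\,r^2 .$$
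Therefore $\limsup c(\mu_n)\le c(\eta)+4C\epsilon^{1/E}$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:main} (Two short non-parallel saddle connections)}
\label{sec:estimate}

Fix $\epsilon\le\epsilon_0:=(12E^2)^{-E}$, and put
$$K=\epsilon^{-1/E}\ge 12E^2,\qquad \delta=6E^2/K\le 1/2 .$$
Call a saddle connection $\beta$ \emph{$a$-isolated} if $|\beta|\le a$ and every saddle connection crossing $\beta$ is longer than $Ka/2$. Call it \emph{isolated} if it is $a$-isolated for some $a\in\{K^{-1},K^{-2},\ldots,K^{-E}\}$.

\subsection{Isolated saddle connections exist}

\begin{lem}
\label{lem:exist}
If $X\in\cH$ has a saddle connection of length at most $\epsilon$, then it has an isolated saddle connection.
\end{lem}

\begin{proof}
Take the largest $j$ for which $X$ has a family $\Gamma$ of $j$ pairwise non-crossing saddle connections of length at most $a:=K^{j-1-E}$. By hypothesis, $j\ge1$. Also $j<E$, since otherwise $\Gamma$ would triangulate $X$ with edges of length at most $1/K$, and the area would be less than $1$. By maximality of $j$,
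\begin{equation}
\label{eq:gap}
\text{a saddle connection that is not in $\Gamma$ and crosses no member of $\Gamma$ is longer than $Ka$.}
\end{equation}

Extend $\Gamma$ to a triangulation. Since $X$ is connected and $0<j<E$, some triangle $\Delta$ has a side $\beta\in\Gamma$ and a side not in $\Gamma$. By \eqref{eq:gap} and the triangle inequality, its third side is not in $\Gamma$ either. We claim that $\beta$ is $a$-isolated.

Suppose that a saddle connection of length at most $Ka/2$ crosses $\beta$ at a point $z$. Follow it from $z$ into $\Delta$, and onward until it first meets a zero or a member of $\Gamma$, at a point $w$. Call this segment $\sigma$. Glue copies of the triangles traversed by $\sigma$, in order, to form an abstract flat polygon $Q$. The interior of $Q$ immerses in $X$, avoiding $\Sigma$ and the members of $\Gamma$.

In the first triangle $\Delta$, let $\alpha\ne\beta$ be a side that $\sigma$ does not cross, and let $p$ be the vertex shared by $\alpha$ and $\beta$. Then $\alpha$ is a side of $Q$. The segment $\sigma$ cuts $Q$ into two polygons; let $Q'$ be the one containing $\alpha$. If $w$ is a vertex of $Q$, put $p'=w$. Otherwise $w$ lies on a side of $Q$ belonging to $\Gamma$, and we let $p'$ be the endpoint of that side in $Q'$. In both cases $p$ and $p'$ are distinct vertices of $Q$, because $\alpha\notin\Gamma$.

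The path $p\to z\to w\to p'$ in $Q'$ has length at most $a+Ka/2+a\le Ka$. Consider a shortest path from $p$ to $p'$ in $Q'$. It is polygonal, and it avoids $z$, as well as $w$ when $w\neq p'$, since the angles of $Q'$ at these corners are less than $\pi$. So its initial segment, up to the next vertex of $Q$ that it meets, is either $\alpha$ or a diagonal of $Q$. In $X$, this segment is a saddle connection of length at most $Ka$ that is not in $\Gamma$ and crosses no member of $\Gamma$. This contradicts \eqref{eq:gap}.
\end{proof}

\subsection{Isolated saddle connections are usually parallel to the shear}

For $v\in V$ and $s\in\mathbb{R}$, let $u_s^v\in G$ be the shear $w\mapsto w+s\det(v,w)\,v$. It fixes $v$, and $g\,u^v_s\,g^{-1}=u^{gv}_s$ for all $g\in G$. Define a flow on $M=\cH\times V$ by
$$h_s(X,v)=(u^v_sX,\,v).$$
Let $\cB\subset M$ be the set of pairs $(X,v)$ such that $X$ has an isolated saddle connection not parallel to $v$.

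\begin{lem}
\label{lem:rare}
For every $(X,v)\in M$,
$$\limsup_{T\to\infty}\frac1T\,\bigl|\{s\in[0,T]: h_s(X,v)\in\cB\}\bigr|\le\delta .$$
\end{lem}

\begin{proof}
Identify the saddle connections of $u^v_sX$ with those of $X$, and write $|\beta|_s$ for the length at time $s$. Neither crossing nor being parallel to $v$ depends on $s$. Fix one of the $E$ values of $a$. If $\beta$ is not parallel to $v$, its holonomy moves along a line at a constant speed $y_\beta>0$. So $I_\beta=\{s:|\beta|_s\le a\}$ has measure at most $2a/y_\beta$.

Given $T$, consider those $\beta$, not parallel to $v$, that are $a$-isolated at some time in $[0,T]$. For each of them choose such a time $s_\beta$, and put
$$J_\beta=\Bigl[s_\beta-\frac{Ka}{3y_\beta},\ s_\beta\Bigr].$$
Then $|I_\beta|\le(6/K)\,|J_\beta|$, and $|\beta|_s\le a+Ka/3\le Ka/2$ for all $s\in J_\beta$.

Suppose $J_\beta$ meets $J_{\beta'}$, with $s_\beta\le s_{\beta'}$. Then $s_\beta\in J_{\beta'}$, so $\beta'$ has length at most $Ka/2$ at a time when $\beta$ is $a$-isolated. Hence $\beta$ and $\beta'$ do not cross. By (F1), no point lies in more than $E$ of the intervals $J_\beta$.

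It follows that the $\beta$ with $J_\beta\subset[0,T]$ satisfy $\sum|I_\beta|\le 6ET/K$. Each remaining $\beta$ has $0\in J_\beta$, and so $|\beta|_0\le Ka/2$. These lie in a finite set independent of $T$, so they contribute a bounded amount to $\sum|I_\beta|$. Summing over the $E$ values of $a$ gives the bound $6E^2/K=\delta$.
\end{proof}

\subsection{Averaging over marked surfaces}
\label{sec:marked}

Let $\mu$ be a $G$-invariant probability measure on $\cH$. Define a measure $\tilde\mu$ on $M$ by
$$\tilde\mu(A)=\int_{\cH}\#\{\text{saddle connections $\gamma$ on $X$ with }(X,v_\gamma)\in A\}\,d\mu(X).$$
It is invariant under the diagonal action of $G$. It is $\sigma$-finite, since each surface has finitely many saddle connections of bounded length.

\begin{lem}
\label{lem:inv}
The flow $h_s$ preserves $\tilde\mu$.
\end{lem}

\begin{proof}
Fix $s$, and write $u(x)=u^v_s$ for $x=(X,v)$. Then $h_sx=u(x)x$, $u(h_sx)=u(x)$, and $u(gx)=g\,u(x)\,g^{-1}$. Let $m$ be Haar measure on $G$, which is both left and right invariant. By Fubini's theorem, each of the following bijections of $G\times M$ preserves $m\times\tilde\mu$:
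$$\Phi(g,x)=(g,gx),\qquad \rho(g,x)=(g\,u(x),x),\qquad \lambda(g,x)=(u(x)\,g,x).$$
We compute
$$\Phi\rho\,\Phi^{-1}(g,x)=(u(x)\,g,\;u(x)\,x)=\lambda(g,h_sx).$$
So $\mathrm{id}\times h_s=\lambda^{-1}\Phi\rho\,\Phi^{-1}$ preserves $m\times\tilde\mu$, and therefore $h_s$ preserves $\tilde\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The set $S=\{(X,v)\in M:|v|\le\epsilon\}$ is invariant under $h_s$, and $\tilde\mu(S)=\int\Nsc(X,\epsilon)\,d\mu$. By Lemma \ref{lem:inv}, for every $T>0$,
$$\tilde\mu(S\setminus\cB)=\int_S\frac1T\,\bigl|\{s\in[0,T]:h_sx\notin\cB\}\bigr|\,d\tilde\mu(x).$$
Letting $T\to\infty$, Fatou's lemma and Lemma \ref{lem:rare} give
\begin{equation}
\label{eq:fatou}
\tilde\mu(S\setminus\cB)\ge(1-\delta)\,\tilde\mu(S).
\end{equation}

Call a saddle connection $\gamma$ on $X$ of length at most $\epsilon$ \emph{bad} if $(X,v_\gamma)\in\cB$, and \emph{good} otherwise. If $X$ has any saddle connection of length at most $\epsilon$, then it has an isolated one by Lemma \ref{lem:exist}, and every good saddle connection is parallel to that one. So on each surface \emph{the good saddle connections are all parallel, and there are at most $E$ of them}.

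This has two consequences. First, $\tilde\mu(S\setminus\cB)\le E$, so $\tilde\mu(S)\le 2E$ by \eqref{eq:fatou}. This is the finiteness needed for \eqref{eq:sv}. Taking $\epsilon=\epsilon_0$, we obtain
$$\csc(\mu)\le B:=2E\,\epsilon_0^{-2}.$$

Second, a surface $X\in\cT_\epsilon$ has at least one bad saddle connection, so $\Nsc(X,\epsilon)$ is at most $E+1$ times the number of bad ones. Since $\tilde\mu(S)$ is finite, \eqref{eq:fatou} says that $\tilde\mu(S\cap\cB)\le\delta\,\tilde\mu(S)$. Hence
$$\int_{\cT_\epsilon}\Nsc(X,\epsilon)\,d\mu\le(E+1)\,\tilde\mu(S\cap\cB)\le(E+1)\,\delta\,\csc(\mu)\,\epsilon^2\le 6E^2(E+1)B\,\epsilon^{2+1/E}.$$
This proves the proposition, with $C=6E^2(E+1)B$.
\end{proof}

\section{An open question on the exponent}
\label{sec:question}

Any exponent greater than $2$ in Proposition \ref{prop:main} suffices for Theorem \ref{thm:conv}. The small gain $1/E$ comes from the $E$ scales used in Lemma \ref{lem:exist}, and the bound of \cite{dozier-measure} for a single measure suggests that much more may be true.

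\begin{question}
Does Corollary \ref{cor:regular} hold with exponent $4$, with a constant that depends only on the stratum?
\end{question}

\end{document}
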